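# Nonlinear stability and convergence of the globally hyperbolic moment model of arbitrary order for the one-dimensional special relativistic Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuang and Tang derived moment systems of arbitrary order $M$ for the one-dimensional special relativistic Boltzmann equation. They proved hyperbolicity and linear stability, and observed convergence numerically. This paper proves nonlinear stability and convergence for the same systems, with the Anderson–Witting collision term and periodic analytic data. Near an equilibrium, under a smallness condition independent of $M$, every system of order $M\ge2$ has a global classical solution. It decays exponentially, uniformly in $M$, and its distance from the kinetic solution is $O(e^{-c(t+M^{1/4})})$. For large data satisfying a temperature-ratio condition, the systems have a common interval of existence, on which the error is $O(e^{-c\sqrt M})$. The proofs use estimates for orthogonal Laurent polynomials with complex parameters, and a change of unknowns that gives the transport operator constant coefficients.

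## 1 Introduction

Grad's method [1] replaces a kinetic equation by finitely many equations for the coefficients of an expansion about the local equilibrium. The resulting systems can lose hyperbolicity. Cai, Fan and Li [2] repaired this defect, and Fan et al. [3] recast the repair as an operator projection. Kuang and Tang [4] carried that construction over to the one-dimensional relativistic Boltzmann equation. Their systems are strictly hyperbolic with subluminal speeds, linearly stable and Lorentz covariant. Hyperbolicity and linear stability were later obtained in three dimensions [5].

Hyperbolicity gives a solution of the $M$th system on a time interval that may shrink to zero as $M\to\infty$. Linear stability does not exclude this, and neither property relates that solution to the kinetic one. The non-relativistic stability results [6, 7] also concern a fixed order. Convergence rates have been proved for linear kinetic equations with linear closures, by Bourgault, Broizat and Jabin [8] and by Sarna, Giesselmann and Torrilhon [9]. Cai and Torrilhon [10] explain why the expansion about the local equilibrium can diverge when temperatures differ by more than a factor of two. For the Anderson–Witting equation [11] itself, global solutions near equilibrium were constructed in three dimensions by Hwang and Yun [12].

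This paper strengthens the hyperbolicity and stability theorems of [4] to existence and nonlinear stability *uniformly in the order*, and proves convergence with a rate (Theorems 5.2 and 5.3). To my knowledge, these are the first convergence theorems for a spatially inhomogeneous Grad-type hierarchy whose weight follows its own local velocity and temperature.

The moving weight is the source of the difficulty. The natural energy norm changes by a factor $e^{O(M)}$ when the temperature changes, whereas analyticity in a strip only gives a truncation error $e^{-c\sqrt M}$. The usual combination of stability and consistency therefore fails. The remedy is to measure test polynomials at complex momenta, in a norm which changes only by $e^{O(\sqrt M)}$.

Section 2 recalls the equations. Section 3 studies the orthogonal polynomials. Section 4 compares the moment system with the kinetic equation. Section 5 states the main results, and Section 6 concludes. The proofs for Sections 2–5 are collected in Appendices A–D.

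## 2 Preliminaries and notations

The speed of light and the rest mass equal one, and $x\in\mathbb T=\mathbb R/2\pi\mathbb Z$. In terms of the rapidity $\eta$,
$$p^0=\cosh\eta,\qquad p^1=\sinh\eta,\qquad v=\tanh\eta,\qquad \langle F\rangle:=\int_{\mathbb R}F\,d\eta=\int_{\mathbb R}F\,\frac{dp^1}{p^0}.$$
A *state* is a triple $a=(\rho,\chi,\zeta)$ with density $\rho>0$, velocity $\tanh\chi$ and inverse temperature $\zeta>0$. Its equilibrium is
$$g_a=\frac{\rho}{2K_1(\zeta)}e^{-\zeta E_a},\qquad E_a=\cosh(\eta-\chi),$$
where $K_1$ is the modified Bessel function. The letters $c,C,K$ denote positive constants which may change from line to line. They do not depend on $M$, or on the parameters $\delta,\varepsilon$ below.

The polynomials of degree at most $M$ in $(p^0,p^1)$ form the space $\mathcal P_M=\operatorname{span}\{e^{j\eta}:|j|\le M\}$. Throughout, $M\ge2$. A set of moments is a linear functional $m$ on $\mathcal P_M$, and a function $F$ defines the functional $h\mapsto\langle Fh\rangle$. The Landau–Lifshitz state $a=\mathfrak a(m)$ is determined by
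$$(m-g_a)(E_a\varphi)=0\qquad\text{for all }\varphi\in\mathcal P_1. \tag{2.1}$$
Explicitly, $e^{4\chi}=m(e^{2\eta})/m(e^{-2\eta})$, $\rho=m(E_a)$, and $\langle E_a^2g_a\rangle/\rho=m(E_a^2)/\rho$. As a function of $\zeta$, the left side of the last equation decreases from $\infty$ to $1$, and its derivative is minus a variance.

Call $m$ *admissible* if $m(e^{\pm2\eta})>0$, $m(E_a^2)>m(E_a)>0$ and $m(E_a^2)>m(1)$. The moments of a nonzero $f\ge0$ are admissible; compare [4, Theorems 2.1 and 2.2]. On this open set $\mathfrak a$ is real analytic and depends only on $m|_{\mathcal P_2}$.

Let the relaxation time $\tau(\rho,\zeta)$ be positive and real analytic. This includes the choice $\tau=Kn/\rho$ in [4]. Put $(\nu_a^0,\nu_a^1)=\tau^{-1}(\cosh\chi,\sinh\chi)$ and $\nu_a=\nu_a^0-\nu_a^1v$. The Boltzmann equation with the Anderson–Witting term is
$$\partial_tf+v\,\partial_xf=\nu_a(g_a-f),\qquad a=\mathfrak a(f). \tag{2.2}$$

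Let $\|\varphi\|_a^2=\langle|\varphi|^2g_a\rangle$, and let $\pi_a$ be the corresponding orthogonal projection onto $\mathcal P_M$. Let $\Pi_am$ be the element of $g_a\mathcal P_M$ with moments $m$. The dual norm is $|m|_a=\langle|\Pi_am|^2/g_a\rangle^{1/2}$. The moment system of [4, Section 4.2] is
$$\Pi_a\big(p^0\Pi_a\partial_tf_M+p^1\Pi_a\partial_xf_M\big)=\tau^{-1}\Pi_a\big(E_a(g_a-f_M)\big),\qquad f_M=\Pi_am,\quad a=\mathfrak a(m). \tag{2.3}$$
The unknowns in [4] are the state and the free expansion coefficients of $f_M$. Here $m$ is used instead, which is a smooth change of variables.

**Lemma 2.1.** Let $A_a^\alpha=\pi_ap^\alpha$ on $\mathcal P_M$ and $B_a=A_a^1(A_a^0)^{-1}$. Then (2.3) is equivalent to
$$(\partial_tm)(h)+\big(\partial_xm+\nu_a^1(g_a-m)\big)(B_ah)-\nu_a^0(g_a-m)(h)=0\qquad(h\in\mathcal P_M). \tag{2.4}$$
This system is symmetrizable hyperbolic and conserves $\int_{\mathbb T}m(p^0\varphi)\,dx$ for $\varphi\in\mathcal P_1$.

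The standard theory [13] therefore applies. Classical solutions are unique, and $H^3$ data give a local solution. That solution continues as long as its $H^3$ norm stays bounded and its values stay in a compact admissible set.

**Lemma 2.2.** For $a$ in a compact set of states, complex $a'$ with $|a'-a|\le cM^{-2}$, and $\varphi\in\mathcal P_M$,
$$\|p^0\varphi\|_a\le CM^2\|\varphi\|_a,\qquad \langle p^0|\varphi|^2|g_{a'}-g_a|\rangle\le CM^4|a'-a|\,\|\varphi\|_a^2 .$$

Finally, fix $\omega_\pm>0$ and define
$$\omega(\eta)=\exp\big(-\omega_+e^{\operatorname{Re}\eta}-\omega_-e^{-\operatorname{Re}\eta}\big),\qquad \mathcal A=\{a:\ \omega_\pm<\tfrac12\zeta e^{\mp\chi}<2\omega_\pm\},$$
$$\|F\|_\omega=\langle|F|^2/\omega\rangle^{1/2},\qquad N_\delta(F)=\sup_{|\operatorname{Im}\eta|<\delta}|F|/\omega .$$
The norm $\|\cdot\|_\omega$ controls every moment. The norm $N_\delta$ is used for holomorphic $F$. A compact family of states at rest lies in some $\mathcal A$ exactly when its temperature ratio is below two, which is the condition discussed in [10].

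For compact $\mathcal K\subset\mathcal A$, let $\mathcal K_\delta$ be its complex neighbourhood of radius $c_0\delta$. Here $0<\delta\le\delta_0$, and $c_0,\delta_0$ are small constants depending on $\mathcal K$. Comparing the coefficients of $e^{\pm\operatorname{Re}\eta}$ gives, for $a\in\mathcal K_{\delta_0}$ and $|\operatorname{Im}\eta|<\delta_0$,
$$|g_a|\le C\omega\,e^{-c\cosh\operatorname{Re}\eta},\qquad \omega\le C|g_a|^{1/2}e^{-c\cosh\operatorname{Re}\eta}. \tag{2.5}$$

## 3 Orthogonal Laurent polynomials

### 3.1 Recurrence relations and derivatives

Write $s=e^\xi$ and $[F]=\int_{\mathbb R}Fe^{-\zeta\cosh\xi}d\xi$. Let $\Phi_n(s)$ be the monic polynomial of degree $n$ with $[\Phi_ns^{-j}]=0$ for $0\le j<n$. It is the $n$th orthogonal polynomial of the positive measure $s^{1-n}e^{-\zeta\cosh\xi}d\xi$, so its zeros are positive. Put
$$\Phi_n^*(s)=s^n\Phi_n(1/s),\qquad \alpha_n=\Phi_n(0),\qquad \kappa_n=[\Phi_n^*],\qquad Y_n=(-1)^n\sqrt\zeta\,\alpha_n>0 .$$

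**Theorem 3.1.** One has $\kappa_n\neq0$ and
$$\Phi_{n+1}=s\Phi_n+\alpha_{n+1}\Phi_n^*,\qquad [s\Phi_n]=-\alpha_{n+1}\kappa_n,\qquad \kappa_{n+1}=(1-\alpha_{n+1}^2)\kappa_n. \tag{3.1}$$
Moreover, for $n\ge1$,
$$\partial_\xi\Phi_n=\Big(n+\frac\zeta2\alpha_n\alpha_{n+1}-\frac\zeta{2s}\Big)\Phi_n+\frac\zeta2\Big(\frac{\alpha_n}s-\alpha_{n+1}\Big)\Phi_n^*, \tag{3.2}$$
$$(Y_n-\zeta/Y_n)(Y_{n+1}+Y_{n-1})=2n. \tag{3.3}$$

These are half-line versions of known identities on the unit circle, where (3.3) is the discrete Painlevé II equation; see Periwal and Shevitz [14] and Ismail and Witte [15].

**Theorem 3.2.** Each $Y_n$ extends holomorphically and without zeros to $\operatorname{Re}\zeta>0$. Every compact interval of $(0,\infty)$ has a complex neighbourhood on which, uniformly in $n\ge1$,
$$Y_n=\sqrt n\,\big(1+O(n^{-3/4})\big),\qquad c\le|\kappa_n/\Phi_n(1)^2|\le C .$$

By (3.1), the polynomials $\Phi_n$ and all their identities extend to these complex $\zeta$. With $n=2M+1$, define
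$$P^+(\xi)=s^{-M}\Phi_n(s)/\Phi_n(1),\qquad P^-(\xi)=P^+(-\xi),\qquad P_a^\pm(\eta)=P^\pm(\eta-\chi).$$
For real $a$, the functions $P_a^\pm$ span the orthogonal complement of $\mathcal P_M$ in $\mathcal P_{M+1}$. Note that $P_a^\pm$ contains $e^{\pm(M+1)\eta}$ but not $e^{\mp(M+1)\eta}$. Orthogonality gives $[P^+P^-]=\kappa_n/\Phi_n(1)^2$ and $[(P^\pm)^2]=-\alpha_{n+1}\kappa_n/\Phi_n(1)^2$. Hence
$$|[P^+P^-]|\le C,\qquad c\sqrt M\le|[(P^\pm)^2]|\le C\sqrt M. \tag{3.4}$$

### 3.2 Approximation

The next result is a variant of Hille's estimate for Hermite coefficients [16]. It is essential that complex states are allowed.

**Theorem 3.3.** Let $0<\delta\le\delta_0$. Then
$$|\langle FP_a^\pm\rangle|\le CMe^{-c\delta\sqrt M}N_\delta(F)\qquad(a\in\mathcal K_\delta),$$
$$\langle|F-\Pi_aF|^2/g_a\rangle^{1/2}\le CMe^{-c\delta\sqrt M}N_\delta(F)\qquad(a\in\mathcal K).$$

### 3.3 Values at complex momenta

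For $|w|<1$ put
$$\eta_\pm(w)=\log\frac{1+w}{1-w}\pm\frac{i\pi}2 .$$
At both points $v=(w+w^{-1})/2$, so $v-1=(1-w)^2/2w$ and $v+1=(1+w)^2/2w$. At $w=0$ both points are zeros of $p^0$. Define
$$\mathbf W_a(w)=\begin{pmatrix}P_a^+(\eta_+)&P_a^-(\eta_+)\\P_a^+(\eta_-)&P_a^-(\eta_-)\end{pmatrix}\begin{pmatrix}(1-w)^2&0\\0&(1+w)^2\end{pmatrix}.$$

**Theorem 3.4.** Let $M$ be large, $M^{-1/16}\le\delta\le\delta_0$, $a\in\mathcal K_\delta$ and $|w|\le e^{-\delta}$. Then $\mathbf W_a(w)$ is invertible and
$$|\mathbf W_a^{-1}|\le Ce^{-c\delta\sqrt M},\qquad |\mathbf W_a^{-1}\partial_a\mathbf W_a|\le C\delta^{-4}\sqrt M .$$

## 4 Comparison with the kinetic equation

### 4.1 Normal form of the transport operator

Under the assumptions of Theorem 3.4, associate with $h\in\mathcal P_M$ the series
$$\mathbf u^a[h](w)=\mathbf W_a(w)^{-1}\binom{h(\eta_+(w))}{h(\eta_-(w))}=\sum_{j\ge0}\mathbf u_j^a[h]\,w^j .$$
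Let $\mathbf r_a$ be the row vector $\big((v-1)P_a^+,(v+1)P_a^-\big)$. Let $(\mathsf J\mathbf u)_j=\frac12(\mathbf u_{j-1}+\mathbf u_{j+1})$, with $\mathbf u_{-1}=0$.

**Lemma 4.1.** For $a\in\mathcal K$,
$$B_ah=vh-\mathbf r_a\mathbf u_0^a[h],\qquad \mathbf u^a[B_ah]=\mathsf J\mathbf u^a[h],\qquad |\mathbf u_j^a[h]|\le CM^3(j+1)\|h\|_a. \tag{4.1}$$
The coefficients $\mathbf u_j^a[h]$ are real when $h$ is real.

In these coordinates the transport operator depends neither on the state nor on the order.

### 4.2 Error estimate

Let $\mathcal K'$ be a compact set of admissible functionals on $\mathcal P_2$ with $\mathfrak a(\mathcal K')\subset\mathcal A$. Let $\mathcal K\subset\mathcal A$ be a compact neighbourhood of $\mathfrak a(\mathcal K')$. Choose $c_1>0$ so that, for all $\delta\le\delta_0$, the map $\mathfrak a$ sends the complex $2c_1\delta$-neighbourhood of $\mathcal K'$ into $\mathcal K_\delta$, and its real points into $\mathcal K$. Those real points can be assumed admissible.

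**Theorem 4.1.** Given $\sigma,\bar\varepsilon>0$, there are $c_2,c,C,M_0>0$ with the following property. Let $M\ge M_0$, and let $\delta:[0,T]\to[M^{-1/16},\delta_0]$ be continuous and nonincreasing, with $6\int_0^T\delta\,dt\le\sigma$. Let $f$ be a real solution of (2.2) which extends to a holomorphic solution on $|\operatorname{Im}x|<2\sigma$, $|\operatorname{Im}\eta|<\delta(t)$. Put $\bar a=\mathfrak a(f)$, and assume on this domain that

- **(H1)** $f|_{\mathcal P_2}$ lies within $c_1\delta(t)$ of $\mathcal K'$;
- **(H2)** $N_{\delta(t)}(\partial_xf)+N_{\delta(t)}(f-g_{\bar a})\le\varepsilon\le\bar\varepsilon$;
- **(H3)** $|\partial_t\bar a|+|\partial_x\bar a|\le\beta(t)$, where $\beta$ is continuous and $\int_t^T\beta\delta^{-4}\,ds\le c_2\delta(t)$.

Then (2.3), started from the moments of $f(0)$, has a classical solution on $[0,T]$, and
$$\sup_{[0,T]\times\mathbb T}\|f_M-f\|_\omega\le C\varepsilon\,e^{-c\delta(T)\sqrt M}. \tag{4.2}$$
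Suppose in addition that $|\bar a(T,x)-a_*|\le1/M$ on $|\operatorname{Im}x|<2\sigma$, for some $a_*\in\mathcal K$. Then $(m-f)(T)$ is holomorphic on $|\operatorname{Im}x|<\sigma/2$, and $|m-f|_{a_*}$ obeys the bound (4.2) there.

## 5 Properties of the moment system

### 5.1 Nonlinear stability

Fix a state $a_*$ and put $g_*=g_{a_*}$. Let $\mathcal H=L^2(p^0g_*^{-1}d\eta)$. The Sobolev norms of $m$ are those of $\Pi_{a_*}m$ in $H^s(\mathbb T;\mathcal H)$. As usual, the limiting equilibrium is selected by the total mass, momentum and energy:
$$\int_{\mathbb T}(m(0)-g_*)(p^0\varphi)\,dx=0\qquad(\varphi\in\mathcal P_1). \tag{5.1}$$

**Theorem 5.1.** There are $c,C,K,\gamma>0$, independent of $M\ge2$, such that the following holds. If $m(0)$ satisfies (5.1) and $\|m(0)-g_*\|_{H^3}\le cM^{-K}$, then the solution of (2.3) is global and
$$\|m(t)-g_*\|_{H^2}\le Ce^{-\gamma t}\|m(0)-g_*\|_{H^3}.$$

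The threshold here still shrinks as $M$ grows. The next theorem removes this dependence for analytic data.

### 5.2 Uniformity in the order and convergence

Call $f_0(x,\eta)$ *$\sigma_0$-analytic* if it is real for real arguments, periodic in $x$, and holomorphic on $|\operatorname{Im}x|,|\operatorname{Im}\eta|<\sigma_0$, with $f_0/\omega$ bounded there. Below, $f$ starts from $f_0$, and $f_M$ starts from the moments of $f_0$.

**Theorem 5.2 (Global stability and convergence).** Let $a_*\in\mathcal A$ and $\sigma_0>0$. There are $\varepsilon_0,c,C>0$ with the following property. Let $f_0$ be $\sigma_0$-analytic and satisfy (5.1), and let $|f_0-g_*|\le\varepsilon\omega$ on its complex domain, with $\varepsilon\le\varepsilon_0$. Then (2.2) has a global solution $f$, and (2.3) has a unique global classical solution $f_M$ for **every** $M\ge2$. For all $t\ge0$ and $x\in\mathbb T$,
$$\|f_M-g_*\|_\omega\le C\varepsilon e^{-ct},\qquad \|f_M-f\|_\omega\le C\varepsilon\,e^{-c(t+M^{1/4})}. \tag{5.2}$$
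On each bounded interval $[0,T]$ one also has $\|f_M-f\|_\omega\le C_T\,\varepsilon\,e^{-c_T\sqrt M}$, with $c_T>0$.

**Theorem 5.3 (Large data).** Let $f_0$ be $\sigma_0$-analytic. Assume that for each real $x$ its moments are admissible and its state lies in $\mathcal A$. Then there is $T>0$ such that (2.2) and all the systems (2.3) with $M\ge2$ have classical solutions on $[0,T]$, and
$$\sup_{[0,T]\times\mathbb T}\|f_M-f\|_\omega\le Ce^{-c\sqrt M}.$$

**Remark 5.1.** By (2.5), Theorem 5.3 covers every local equilibrium $f_0=g_{a_0(x)}$ with real analytic $a_0:\mathbb T\to\mathcal A$. It also allows data far from local equilibrium. The order $M=1$ is excluded because it gives the relativistic Euler equations, which have no relaxation term.

## 6 Conclusions

For periodic analytic data, the moment systems of Kuang and Tang are nonlinearly stable near equilibrium, uniformly in the order, and their solutions converge to the kinetic solution faster than any power of $M$. The convergence is global in time for small data and local in time for large data. The argument does not cover nonanalytic data, such as the Riemann problem computed in [4]. Binary collisions, higher dimensions and convergence over the whole lifespan of a large solution are also not treated.

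## Appendix A. Proofs in Section 2

### A.1 Proof of Lemma 2.1

For $\varphi\in\mathcal P_M$ one has $\langle\varphi\,p^\alpha\Pi_aF\rangle=\langle F\,A_a^\alpha\varphi\rangle$. Also $g_a-f_M\in g_a\mathcal P_M$ and $A_a^0\ge I$. Testing (2.3) with $\varphi=(A_a^0)^{-1}h$ therefore gives (2.4). If $\varphi\in\mathcal P_1$, then $A_a^\alpha\varphi=p^\alpha\varphi$, and (2.1) yields $\partial_tm(p^0\varphi)+\partial_xm(p^1\varphi)=0$.

In a fixed basis of $\mathcal P_M$, let $G$ and $G^\alpha$ be the Gram matrices of the weights $g_a$ and $p^\alpha g_a$. Then $A_a^\alpha=G^{-1}G^\alpha$, and the coefficient of $\partial_xm$ is
$$B_a^T=G(G^0)^{-1}G^1G^{-1}. \tag{A.1}$$
The matrix $S_a=G^{-1}G^0G^{-1}$ is positive definite, and $S_aB_a^T$ is symmetric. ∎

### A.2 Proof of Lemma 2.2

Write $\varphi=e^{-M\eta}q(e^\eta)$ with $\deg q\le2M$. Expanding $q$ in the Legendre polynomials of $[1,2]$ gives $|\varphi|\le(Cp^0)^M\|\varphi\|_a$ on the real line. On $\{p^0\ge M^2\}$ it follows that
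$$|\varphi|^2\le\exp\big(2\sqrt{p^0}\log(Cp^0)\big)\|\varphi\|_a^2 .$$
This majorant is independent of $M$ and integrable against $e^{-cp^0}$. Furthermore,
$$|g_{a'}-g_a|\le C|a'-a|\,p^0e^{C|a'-a|p^0}g_a.$$
Both estimates follow by splitting the integrals at $p^0=M^2$. ∎

## Appendix B. Proofs in Section 3

### B.1 Proof of Theorem 3.1

The weight is even, so $[\Phi_n^*s^{-j}]=0$ for $1\le j\le n$, and $[\Phi_ns^{-n}]=\kappa_n$. Also $\alpha_n\kappa_n=[\Phi_n^2s^{-n}]>0$. The polynomial $s\Phi_n-\kappa_n^{-1}[s\Phi_n]\Phi_n^*$ has the defining properties of $\Phi_{n+1}$. This proves the first two identities in (3.1). Pairing with $s^{-n-1}$ proves the third.

The two sides of (3.2) have the same coefficients of $s^n$ and of $s^{-1}$. Their difference is thus a polynomial of degree less than $n$. Integration by parts gives $[\partial_\xi F]=\frac\zeta2[(s-s^{-1})F]$. Hence, for $0\le j<n$, either side paired with $s^{-j}$ equals
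$$-\tfrac\zeta2\kappa_n(\alpha_{n+1}\delta_{j,0}+\delta_{j,n-1}).$$
The difference therefore vanishes.

By (3.1), $\Phi_n-\alpha_n\Phi_n^*=(1-\alpha_n^2)s\Phi_{n-1}$. Using this, the constant term of (3.2) reads $2n\alpha_n=\zeta(1-\alpha_n^2)(\alpha_{n+1}+\alpha_{n-1})$, which is (3.3). ∎

### B.2 Proof of Theorem 3.2

*Step 1: real $\zeta$ in a compact interval.* Equation (3.3) and $Y_0=\sqrt\zeta$ give $\sqrt\zeta\le Y_n\le\sqrt\zeta+n/\sqrt\zeta$. Put
$$Y_n=\sqrt{n+\zeta}\;u_n,\qquad d_n=\max(u_n,u_n^{-1})-1=O(\sqrt n),\qquad \theta_\pm=\tfrac12\Big(1\pm\frac1{n+\zeta}\Big)^{1/2}.$$
Then $\theta:=\theta_++\theta_-\le1$, $\theta=1+O(n^{-2})$ and $\theta_+-\theta_-=O(n^{-1})$. Equation (3.3) becomes
$$u_n+\frac\zeta n(u_n-u_n^{-1})=\Big(\sum_\pm\theta_\pm u_{n\pm1}\Big)^{-1}.$$
If $u_n\ge1$, bound the right side by $\theta^{-2}\sum\theta_\pm/u_{n\pm1}$, using the Cauchy–Schwarz inequality. If $u_n<1$, take reciprocals and use $(1-r)^{-1}\ge1+r$. In both cases
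$$1+(1+\zeta/n)d_n\le\theta^{-2}\sum_\pm\theta_\pm(1+d_{n\pm1}).$$
With $(\mathcal Ld)_n=\theta^{-2}\sum\theta_\pm d_{n\pm1}$, this gives $(1+\zeta/n)d_n\le(\mathcal Ld)_n+Cn^{-2}$.

For $A,\epsilon>0$, the sequence $D_n=A/n+\epsilon n$ satisfies $(\mathcal LD)_n\le(1+Cn^{-2})D_n$ when $n\ge2$. Fix $n_0\ge2$ with $C/n_0\le\zeta/2$, and take $A\ge n_0d_{n_0}$. If $\sup_{n\ge n_0}d_n/D_n>1$, the supremum is attained at some $n>n_0$. At that index $\zeta D_n/2n\le Cn^{-2}$, which is false for large $A$. Letting $\epsilon\to0$ gives $Y_n=\sqrt n\,(1+O(1/n))$.

*Step 2: continuation.* Keep $Z_0=\sqrt\zeta$ fixed. Starting from $Z_n=\sqrt{n+\zeta}$, iterate the map
$$Z_n\mapsto t_n+\sqrt{t_n^2+\zeta},\qquad t_n=\frac n{Z_{n+1}+Z_{n-1}}.$$
For real $\zeta$, the sequence $Y$ is a fixed point. The derivative of $\log(t+\sqrt{t^2+\zeta})$ with respect to $\log t$ is $t/\sqrt{t^2+\zeta}<1$. So $\sup_n|\log(Z_n/Y_n)|$ does not increase. Consequently $t_n\le C\sqrt n$ throughout, and the contraction factor at index $n$ is at most $1-c/n$. After $j$ steps,
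$$|\log(Z_n/Y_n)|\le C\prod_{i<j}\Big(1-\frac c{n+i}\Big)\longrightarrow0\qquad(j\to\infty).$$

For $\operatorname{Re}\zeta>0$ the iteration preserves holomorphy and the sector $|\arg Z_n|<\pi/4$. By the Borel–Carathéodory and Vitali theorems, $\log Z_n$ converges on that half-plane. This extends $Y_n$.

The functions $\ell_n=\log(Y_n/\sqrt n)$ satisfy $|\operatorname{Im}\ell_n|\le\pi/4$ and are $O(1/n)$ on compact real intervals. They are therefore locally bounded, uniformly in $n$. Apply the two-constants theorem in a disc slit along a slightly larger interval than the given one. It yields $|\ell_n|\le Cn^{-3/4}$ wherever the slit has harmonic measure at least $3/4$, hence on a neighbourhood of the given interval.

*Step 3.* By (3.3), $\alpha_k^2\ne1$ for $k\ge1$. By (3.1),
$$\frac{\kappa_n}{\Phi_n(1)^2}=\kappa_0\prod_{k=1}^n\frac{1-\alpha_k}{1+\alpha_k}.$$
The logarithm of the modulus of the $k$th factor is $-2(-1)^k\operatorname{Re}\sqrt{\zeta/k}+O(k^{-5/4})$. These terms have bounded partial sums. ∎

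### B.3 Proof of Theorem 3.3

Assume $N_\delta(F)=1$. Put
$$z=\sqrt{2\zeta}\sinh(\xi/2),\qquad \varrho=\cosh(\xi/2)=(1+z^2/2\zeta)^{1/2}.$$
Then $e^{-\zeta\cosh\xi}d\xi$ is a constant multiple of $\varrho^{-1}e^{-z^2}dz$. The space $\mathcal P_M$ consists of the functions $q_0(z)+\varrho q_1(z)$, with $q_0$ even, $q_1$ odd, and both of degree at most $2M$. For real $z$ one has $|\varrho|\ge1$ and $|\arg\varrho|\le\pi/4$.

For $0<\vartheta<\pi$, the map $y=\sinh(\xi/2)$ sends the strip $|\operatorname{Im}\xi|<\vartheta$ conformally onto
$$\frac{(\operatorname{Im}y)^2}{\sin^2(\vartheta/2)}-\frac{(\operatorname{Re}y)^2}{\cos^2(\vartheta/2)}<1. \tag{B.1}$$
Since $|\arg\zeta|\le Cc_0\delta$, a strip $|\operatorname{Im}z|\le c\delta$ corresponds to a subset of $|\operatorname{Im}\xi|<\delta/2$.

Write $F(\chi+\xi)e^{\zeta\cosh\xi}=F_0(z)+\varrho F_1(z)$, with $F_0$ even and $F_1$ odd. By (2.5), $|F_i|\le Ce^{(1/2-c)(\operatorname{Re}z)^2}$ on that strip. Let $\|\cdot\|$ be the norm of $L^2(\mathbb R,e^{-z^2}dz)$. Cauchy's estimate gives $\|F_i^{(k)}\|\le Ck!\,(c\delta)^{-k}$.

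Let $R_i$ be the remainder of the Hermite series of $F_i$ after degree $2M$. Differentiation sends the $j$th orthonormal Hermite polynomial to $\sqrt{2j}$ times the preceding one. So, for $1\le k\le M$,
$$\|R_i\|+\|zR_i\|\le C(\|R_i\|+\|R_i'\|)\le CM^{-(k-1)/2}\|F_i^{(k)}\|.$$
Choose $k=\lfloor c\delta\sqrt M/e\rfloor$, or use the approximant $0$ if this integer vanishes. The remainder $R=R_0+\varrho R_1$ then satisfies
$$\big\||\varrho|^{-1/2}R\big\|\le C\sqrt M\,e^{-c\delta\sqrt M}. \tag{B.2}$$
For real $a$ this proves the second assertion.

For complex $a$, move the contour in $\langle FP_a^\pm\rangle$ to real $z$. By orthogonality, the integral is a bounded multiple of $\int RP^\pm\varrho^{-1}e^{-z^2}dz$. It remains to bound $\||\varrho|^{-1/2}P^\pm\|$.

Write $P^++P^-=Q_0(z)$ and $P^+-P^-=\varrho Q_1(z)$. The polynomial $Q_i$ is orthogonal to those of lower degree for the weight $\varrho^{2i-1}e^{-z^2}$. On the real line, $\overline{Q_i}$ is a unimodular multiple of $Q_i$ plus terms of lower degree. Since $|\arg\varrho|\le\pi/4$, (3.4) gives
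$$\int|Q_i|^2|\varrho|^{2i-1}e^{-z^2}dz\le\sqrt2\,\Big|\int Q_i^2\varrho^{2i-1}e^{-z^2}dz\Big|\le C\sqrt M .$$
The first assertion follows from (B.2) and the Cauchy–Schwarz inequality. ∎

### B.4 Proof of Theorem 3.4

Consider first a point $\xi$ with
$$\delta/4\le\operatorname{Im}\xi\le\pi-\delta/4,\qquad e^{|\operatorname{Re}\xi|}\le C/\delta. \tag{B.3}$$
Equation (3.2), with $n=2M+1$, gives
$$\partial_\xi P^+=\Big(M+1-\tfrac12Y_nY_{n+1}-\tfrac\zeta2e^{-\xi}\Big)P^+-\tfrac{\sqrt\zeta}2\big(Y_n+Y_{n+1}e^\xi\big)P^- .$$
The equation for $P^-$ follows by reflection. Set
$$Z=e^{-\xi/4}P^+-ie^{\xi/4}P^-,\qquad \tilde Z=e^{-\xi/4}P^++ie^{\xi/4}P^-.$$
Theorem 3.2 yields
$$\partial_\xi(Z,\tilde Z)=-i\sqrt{2\zeta M}\cosh(\xi/2)\,(Z,-\tilde Z)+O\big(M^{1/4}e^{|\operatorname{Re}\xi|}(|Z|+|\tilde Z|)\big).$$

Let $y=\sinh(\xi/2)$, and follow the path $\sinh(\xi(r)/2)=ry$ for $0\le r\le1$. The region (B.1) is star-shaped, so $|\cosh(\xi(r)/2)|\ge c\delta$ on the path. Also $|y|\le C\delta^{-1/2}$ and $e^{|\operatorname{Re}\xi(r)|}\le C/\delta$. Thus
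$$\partial_r(Z,\tilde Z)=\lambda(Z,-\tilde Z)+O\big(\mu(|Z|+|\tilde Z|)\big),\qquad \lambda=-i\sqrt{8\zeta M}\,y,\quad \mu=M^{1/4}\delta^{-5/2}.$$
Since $\operatorname{Im}y\ge c\delta\max(1,|y|)$ and $c_0$ is small, $\operatorname{Re}\lambda\ge c\delta\sqrt M$. In particular $\mu/\operatorname{Re}\lambda\le CM^{-1/32}$.

At $r=0$ one has $Z=1-i$ and $\tilde Z=1+i$. While $q=\tilde Z/Z$ satisfies $|q|\le2$,
$$\partial_rq=-2\lambda q+O(\mu),\qquad \partial_r\log Z=\lambda+O(\mu).$$
Hence $|q|\le e^{-2r\operatorname{Re}\lambda}+CM^{-1/32}$, and the bound $|q|\le2$ persists. At $r=1$, for large $M$,
$$|q|\le\tfrac1{10},\qquad |Z|\ge e^{c\delta\sqrt M},\qquad |\log Z|\le C\delta^{-1/2}\sqrt M. \tag{B.4}$$

Now let $|w|\le e^{-\delta}$. Then $|\arg\frac{1+w}{1-w}|\le2\arctan e^{-\delta}\le(\pi-\delta)/2$. So both $\xi=\eta_+-\chi$ and $i\pi-\xi=-(\eta_--\chi)$ satisfy (B.3). Denote the values of $Z,q$ at these two points by $Z_1,q_1$ and $Z_2,q_2$. Using $P^\pm(-\xi)=P^\mp(\xi)$, one finds
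$$\mathbf W_a=\frac12\begin{pmatrix}Z_1&0\\0&e^{i\pi/4}Z_2\end{pmatrix}\begin{pmatrix}1+q_1&i(1-q_1)\\1-q_2&1+q_2\end{pmatrix}\begin{pmatrix}e^{\xi/4}(1-w)^2&0\\0&e^{-\xi/4}(1+w)^2\end{pmatrix}.$$
The middle factor has a bounded inverse. The inverse and the condition number of the last factor are at most $C\delta^{-5/2}$. This proves the first estimate, because $\delta\sqrt M\ge M^{7/16}$.

The bounds (B.4) also hold with $2c_0$ in place of $c_0$. Cauchy's estimate then gives $|\partial_a\log Z_j|\le C\delta^{-3/2}\sqrt M$ and $|\partial_aq_j|\le C/\delta$. Differentiating the factorization proves the second estimate. ∎

## Appendix C. Proofs in Section 4

### C.1 Proof of Lemma 4.1

Let $\varphi=(A_a^0)^{-1}h$. Then
$$p^0\varphi=h-c_+P_a^+-c_-P_a^-$$
for some numbers $c_\pm$. Evaluating at the zeros $\eta_\pm(0)$ of $p^0$ gives $(c_+,c_-)^T=\mathbf u_0^a[h]$.

The coefficients of $e^{(M+1)\eta}$ in $p^1\varphi$ and $p^0\varphi$ agree, and those of $e^{-(M+1)\eta}$ are opposite. Hence $B_ah=p^1\varphi+c_+P_a^+-c_-P_a^-$. Since $p^1\varphi=vp^0\varphi$, this is the first identity.

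The values of $\mathbf r_a$ at $\eta_\pm(w)$ are the rows of $\mathbf W_a/2w$. Therefore
$$\mathbf u^a[B_ah]=\tfrac12(w+w^{-1})\mathbf u^a[h]-\tfrac1{2w}\mathbf u_0^a[h],$$
which is the second identity.

It follows that $\mathbf u_j^a[h]=\mathbf u_0^a[U_j(B_a)h]$, where $U_j$ is the Chebyshev polynomial of the second kind. Since $A_a^0\pm A_a^1>0$, the operator $B_a$ is a self-adjoint contraction for the inner product defined by $(A_a^0)^{-1}$. By Lemma 2.2, $I\le A_a^0\le CM^2$. Thus $\|U_j(B_a)h\|_a\le CM(j+1)\|h\|_a$. Finally, for large $M$, (3.4) gives
$$|c_+|+|c_-|\le C\|h-p^0\varphi\|_a\le CM^2\|h\|_a.$$
This proves the bound in (4.1). Reality follows from $\overline{\eta_+(\bar w)}=\eta_-(w)$. ∎

### C.2 Proof of Theorem 4.1

*Step 1: an enlarged system.* Look for the moments in the form
$$m(h)=\langle(f+\psi)h\rangle+\sum_{j\ge0}\mathbf y_j\cdot\mathbf u_j^{\bar a}[h]. \tag{C.1}$$
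The unknown $X=(\psi,\mathbf y)$ vanishes at $t=0$. It takes values in the Banach space $\mathbb X_{\delta}$, $\delta=\delta(t)$, with norm
$$N_\delta(\psi)+\Big(\sum_je^{2\delta j}|\mathbf y_j|^2\Big)^{1/2}.$$
The second term is dual to the Hardy norm on the disc $|w|<e^{-\delta}$. Multiplication by a bounded holomorphic matrix on that disc therefore acts on $\mathbf y$ by transposition, with norm at most its supremum.

Put $b=(m-f)|_{\mathcal P_2}\in\mathbb C^5$. By Theorem 3.4, $b$ is a linear function of $X$ with uniformly bounded norm. For $\max_i|b_i|<2/M$ define
$$a=\mathfrak a(f|_{\mathcal P_2}+b),\qquad \Theta=\mathbf W_{\bar a}^{-1}\mathbf W_a,\qquad \Sigma_t=\mathbf W_{\bar a}^{-1}\partial_t\mathbf W_{\bar a},\qquad \Sigma_x=\mathbf W_{\bar a}^{-1}\partial_x\mathbf W_{\bar a}.$$
Theorem 3.4 gives $|\Sigma_t|+|\Sigma_x|\le C\beta\delta^{-4}\sqrt M$. Integrating its second estimate along the segment from $0$ to $b$ gives $|\Theta-I|\le C\delta^{-4}M^{-1/2}\le CM^{-1/4}$.

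For real $a$ and $\bar a$, Lemma 4.1 yields $\mathbf u_0^a[h]=\Theta(0)^{-1}\mathbf u_0^{\bar a}[h]$ and $\mathbf u^{\bar a}[B_ah]=\mathsf J_b\mathbf u^{\bar a}[h]$, where
$$\mathsf J_b\mathbf u=\mathsf J\mathbf u+\frac{I-\Theta(w)\Theta(0)^{-1}}{2w}\,\mathbf u_0,\qquad \|\mathsf J_b-\mathsf J\|\le CM^{-1/4}.$$
Also $\partial_t\mathbf u^{\bar a}[h]=-\Sigma_t\mathbf u^{\bar a}[h]$, and likewise for $x$.

Put $F=f+\psi$, and let $\iota$ place a row vector in the entry $j=0$ of a sequence. Insert (C.1) in (2.4), and use the first identity of (4.1) on the terms containing $F$. One finds that (2.4) holds whenever $X$ is real and satisfies
$$\partial_tF+v\partial_xF=\nu_a(g_a-F), \tag{C.2}$$
$$\partial_t\mathbf y+\mathsf J_b^T\big(\partial_x\mathbf y-\Sigma_x^T\mathbf y-\nu_a^1\mathbf y\big)-\Sigma_t^T\mathbf y+\nu_a^0\mathbf y=\iota\Big(\big\langle(\partial_xF+\nu_a^1(g_a-F))\,\mathbf r_a\big\rangle\,\Theta(0)^{-1}\Big). \tag{C.3}$$

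Subtract the equation for $f$ from (C.2). With $\mathbb J=\operatorname{diag}(v,\mathsf J)$, the system takes the form
$$\partial_tX+\mathbb J\partial_xX=\mathbb A(t,x,b)\partial_xX+\mathbb B(t,x,b)X+\mathbb S(t,x). \tag{C.4}$$
Here $\mathbb A$ contains $\mathsf J^T-\mathsf J_b^T$ and the term with $\partial_x\psi$ in (C.3). The source $\mathbb S$ is the right side of (C.3) at $X=0$. Everything else goes into $\mathbb BX$, with differences $\Psi(b)-\Psi(0)$ written as $\int_0^1\Psi'(rb)b\,dr$.

The coefficients are holomorphic for $|\operatorname{Im}x|<2\sigma$ and $|b_i|<1/M$. They satisfy
$$\|\mathbb A\|\le CM^{-1/4},\qquad \|\mathbb B\|\le C\Lambda,\qquad \|\mathbb S\|\le C\varepsilon e^{-c\delta\sqrt M},\qquad \Lambda:=1+\beta\delta^{-4}\sqrt M. \tag{C.5}$$
Indeed, the $b$-derivatives in (C.2) are bounded, by (2.5) and (H2). By Theorem 3.3, each bracket in (C.3) carries a factor $Me^{-c\delta\sqrt M}$. A $b$-derivative of such a term costs at most a further factor $CM$, and the exponential absorbs all powers of $M$.

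*Step 2: the linear estimate.* As in Cauchy–Kovalevskaya arguments, let the radius of analyticity shrink. Put
$$\sigma(t)=\sigma-3\int_0^t\delta\ \ge\ \sigma/2,\qquad \|X\|_t=\sum_{k\in\mathbb Z}e^{\sigma(t)|k|}\|\hat X_k(t)\|_{\mathbb X_{\delta(t)}},\qquad \Gamma(t)=C_1\int_t^T\Lambda,$$
where $\hat X_k$ are the Fourier coefficients in $x$ and $C_1$ is chosen below. Work with functions whose Fourier coefficients are continuous in $\mathbb X_{\delta(T)}$, under the complete norm
$$|||X|||=\sup_te^{\Gamma}\|X\|_t+\int_0^Te^{\Gamma}\big(\delta\|\partial_xX\|_t+C_1\Lambda\|X\|_t\big)dt .$$

One has $|\operatorname{Im}v|\le2\delta$ on $|\operatorname{Im}\eta|<\delta$. In the weighted sequence space, the skew-adjoint part of $\mathsf J$ has norm at most $\sinh\delta\le2\delta$. Since $\delta$ is nonincreasing,
$$\|e^{-ik\mathbb J(t-s)}\|_{\mathbb X_{\delta(s)}\to\mathbb X_{\delta(t)}}\le\exp\Big(2|k|\int_s^t\delta\Big).$$
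Let $\partial_tX+\mathbb J\partial_xX=H$ with $X(0)=0$. After multiplication by $e^{\Gamma(t)+\sigma(t)|k|}$, the Duhamel kernel of the $k$th mode is bounded by $\exp(-\int_s^t(\delta|k|+C_1\Lambda))$. Integrating in time and summing over $k$ gives
$$|||X|||\le2\int_0^Te^\Gamma\|H\|_t\,dt. \tag{C.6}$$

*Step 3: contraction.* Let $\Psi(x,b)$ be a holomorphic operator function, bounded by $L$ on the domain of (C.5). Its Fourier–Taylor coefficient of $e^{ikx}b^n$ has norm at most $Le^{-2\sigma|k|}M^{|n|}$. The Fourier norm above is submultiplicative. So, on the set $\|b_i\|_t\le1/(2M)$, the composition $\Psi(\cdot,b)$ has norm at most $CL$ and Lipschitz constant at most $CLM$.

This applies on a ball $|||X|||\le c/M$, because $\Gamma\ge0$ and $\|b\|_t\le C\|X\|_t$. By (C.5) and (C.6), the Duhamel map of (C.4) has Lipschitz constant at most
$$C\big(M^{-1/4}\delta(T)^{-1}+C_1^{-1}\big)\le C\big(M^{-3/16}+C_1^{-1}\big)$$
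on that ball. Choose $C_1$ and $M_0$ so that this is at most $\frac12$.

By (H3), $\Gamma(t)\le C_1T+C_1c_2\delta(t)\sqrt M$. Also $T\le\sigma M^{1/16}/6$, while $\delta(T)\sqrt M\ge M^{7/16}$. For small $c_2$ it follows that
$$\int_0^Te^\Gamma\|\mathbb S\|_t\,dt\le C\varepsilon e^{-c\delta(T)\sqrt M}.$$
The ball is therefore invariant for large $M$, and (C.4) has a solution with
$$|||X|||\le C\varepsilon e^{-c\delta(T)\sqrt M}. \tag{C.7}$$
For real $x$ and $b$, the Taylor coefficients of $\Theta,\Sigma_t,\Sigma_x$ are real, as in Lemma 4.1. The iteration thus preserves reality. The solution is analytic in $x$ and, by the equation, $C^1$ in $t$. Hence (C.1) is an admissible classical solution of (2.4).

*Step 4: the error.* For real $x$, (2.5) and (4.1) give $|m-f|_{\bar a}\le CM^K|||X|||$. By (C.7) and Lemma 2.2, the norms $|\cdot|_a$ and $|\cdot|_{\bar a}$ are uniformly equivalent. Now
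$$f_M-f=\Pi_a(m-f)-(I-\Pi_a)(f-g_a), \tag{C.8}$$
and $N_{\delta(t)}(f-g_a)\le C\varepsilon$. Theorem 3.3 and $g_a\le C\omega$ prove (4.2).

Under the additional assumption, Theorem 3.4 shows that $\mathbf W_{\bar a}^{-1}\mathbf W_{a_*}$ is bounded at time $T$, also for complex $x$. Write $\mathbf u^{\bar a}=\mathbf W_{\bar a}^{-1}\mathbf W_{a_*}\mathbf u^{a_*}$ in (C.1). Then (4.1) at $a_*$ and (C.7) give the last assertion. ∎

## Appendix D. Proofs in Section 5

### D.1 Linear decay, uniformly in the order

Let $\mathcal H_M=g_*\mathcal P_M\subset\mathcal H$ and $\mathcal H_\infty=\mathcal H$. Differentiating (2.1) shows that the linearized collision term is $-L$, where $L=\nu_{a_*}(I-\mathsf P)$. Here $\mathsf P$ is the orthogonal projection onto $\mathcal H_1$ in $L^2(E_{a_*}g_*^{-1}d\eta)$. Since $E_{a_*}$ is comparable to $p^0$, the operator $L$ is bounded and self-adjoint on $\mathcal H$. Its kernel is $\mathcal H_1$, and it is coercive on $\mathcal H_1^\perp$.

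Let $V_M$ and $L_M$ be the compressions of $v$ and $L$ to $\mathcal H_M$. The linearization of (2.4), or of (2.2) when $M=\infty$, is
$$\partial_tF+V_M\partial_xF+L_MF=0. \tag{D.1}$$

Let $F=g_*\varphi\in\mathcal H_1\setminus\{0\}$ and $\lambda\in\mathbb R$. The inner product of $(v-\lambda)F$ with $g_*(p^1-\lambda p^0)\varphi\in\mathcal H_2$ is positive. Compactness for bounded $\lambda$, and $|v|\le1$ for large $\lambda$, give a uniform version of the Shizuta–Kawashima condition:
$$\|(V_M-\lambda)F\|\ge c(1+|\lambda|)\|F\|\qquad(F\in\mathcal H_1,\ 2\le M\le\infty).$$

Suppose $(ik(V_M-\lambda)+L_M)F=R$ with $|k|\ge1$, and split $F=F_1+F_\perp$ along $\mathcal H_1$. Coercivity gives $\|F_\perp\|^2\le C\|R\|\|F\|$. The preceding inequality gives $\|F_1\|\le C(\|R\|+\|F_\perp\|)$. Thus $\|F\|\le C\|R\|$.

Wei's theorem [17, Theorem 1.3] states that an m-accretive operator $H$ on a Hilbert space satisfies $\|e^{-tH}\|\le e^{\pi/2-t\Psi}$, where $\Psi=\inf\{\|(H-i\lambda)F\|:\lambda\in\mathbb R,\ \|F\|=1\}$. Apply it to $H=ikV_M+L_M$. For $k=0$, use coercivity and (5.1).

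It follows that, on the subspace defined by (5.1), every Fourier mode of (D.1) decays like $Ce^{-2\gamma t}$. The constants $C$ and $\gamma>0$ are independent of $k$ and of $2\le M\le\infty$.

### D.2 Proof of Theorem 5.1

Put $F=\Pi_{a_*}(m-g_*)$, and use a basis orthonormal for $\|\cdot\|_{a_*}$ in (A.1). On the complex ball $\|F\|_{\mathcal H}\le cM^{-4}$, Lemma 2.2 bounds $G$, $G^{-1}$ and $(G^0)^{-1}$ by $2$, and $G^\alpha$ by $CM^2$. It also gives
$$|m|_{a_*}\le\|\Pi_{a_*}m\|_{\mathcal H}\le CM|m|_{a_*}.$$
Hence (2.4) reads
$$\partial_tF+V(F)\partial_xF+L_MF=Q(F),\qquad V(0)=V_M,\quad Q(0)=0,\quad Q'(0)=0. \tag{D.2}$$
By Cauchy's estimates, the derivatives of each fixed order of $V$, $Q$ and the symmetrizer $S$ are bounded by $CM^K$ on half that ball. As a form on $\mathcal H_M$, $S(0)$ is the inner product.

Let $\mathcal E=\sum_{j\le3}\int S(F)(\partial_x^jF,\partial_x^jF)\,dx$. While $\|F\|_{H^3}\le cM^{-K}$, this energy is uniformly equivalent to $\|F\|_{H^3}^2$. The usual commutator estimates, together with $L_M\ge0$ and $H^2\subset W^{1,\infty}$, give
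$$\mathcal E'\le CM^K\|F\|_{H^2}\,\mathcal E .$$
Condition (5.1) is conserved. So Section D.1 and Duhamel's formula give
$$\|F(t)\|_{H^2}\le Ce^{-2\gamma t}\|F(0)\|_{H^2}+CM^K\int_0^te^{-2\gamma(t-s)}\|F\|_{H^2}\|F\|_{H^3}\,ds .$$

Let $\epsilon=\|F(0)\|_{H^3}$. Assume on some interval that $\|F\|_{H^3}\le C_2\epsilon$ and $\|F\|_{H^2}\le C_2\epsilon e^{-\gamma t}$. If $C_2$ is large and $M^K\epsilon$ is small, the two displayed inequalities improve both bounds by a factor of two. The solution therefore continues for all time and obeys these bounds. ∎

### D.3 Proof of Theorem 5.2

*Step 1: the kinetic solution.* Put $\sigma=\sigma_0/8$ and use the norm $\sum_ke^{4\sigma|k|}\|\hat F_k\|_{\mathcal H}$. By (2.5), $f_0-g_*$ has norm at most $C\varepsilon$.

The collision term is affine in $f$, with coefficients holomorphic in five moments of $f$. Its nonlinear remainder is therefore quadratically small in this norm, with a linearly small Lipschitz constant. By (2.1), that remainder is orthogonal to $\mathcal H_1$. Section D.1 and the contraction principle give a global solution with
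$$\|f-g_*\|_{\mathcal H}+|\bar a-a_*|\le C\varepsilon e^{-\gamma t}\qquad(|\operatorname{Im}x|\le4\sigma). \tag{D.3}$$
By Cauchy's estimate and the equation, $\partial_x\bar a$ and $\partial_t\bar a$ obey the same bound for $|\operatorname{Im}x|\le3\sigma$.

Take $\mathcal K'=\{g_*|_{\mathcal P_2}\}$, and fix a small $\delta_1\le\min(\delta_0,\sigma/6)$. Integrate
$$(\partial_t+v\partial_x+\nu_{\bar a})(f-g_*)=\nu_{\bar a}(g_{\bar a}-g_*)$$
along characteristics. If $|\operatorname{Im}x|<3\sigma$ and $|\operatorname{Im}\eta|<\delta_1/(1+t)$, the backward characteristic stays in $|\operatorname{Im}x|<4\sigma$, and $\operatorname{Re}\nu_{\bar a}\ge0$ along it. This extends $f$ holomorphically. With Cauchy's estimate one obtains
$$N_{\delta_1/(1+t)}(f-g_*)+N_{\delta_1/(1+t)}(\partial_xf)\le C\varepsilon\qquad(|\operatorname{Im}x|<2\sigma). \tag{D.4}$$

*Step 2: large $M$ and $t\le T_M:=M^{1/40}$.* Take $\delta(t)=\delta_1(1+t)^{-2}$ and $\beta(t)=C\varepsilon e^{-\gamma t}$. Then $6\int_0^\infty\delta\le\sigma$, and $\delta(T_M)\ge M^{-1/16}$ for large $M$. Moreover,
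$$\int_t^\infty\beta\delta^{-4}\,ds\le C\varepsilon\,\delta(t).$$
Together with (D.3) and (D.4), this verifies (H1)–(H3) for every $T\le T_M$, with $C\varepsilon$ in place of $\varepsilon$. The required bound on $\varepsilon_0$ does not depend on $M$.

Theorem 4.1 with fixed $T$ gives the estimate on bounded intervals. With $T=T_M$ it gives
$$\|f_M-f\|_\omega\le C\varepsilon e^{-cM^{9/20}}\qquad(t\le T_M).$$
Together with (D.3), this proves (5.2) for $t\le T_M$.

*Step 3: continuation.* Put $F=\Pi_{a_*}(m-g_*)$ and $\bar F=\Pi_{a_*}(f-g_*)$. By (D.3), $\|\bar F\|_{H^3}\le CM\varepsilon e^{-\gamma t}$, and the last assertion of Theorem 4.1 applies at $T_M$. It gives
$$\|(F-\bar F)(T_M)\|_{H^3}\le C\varepsilon e^{-cM^{9/20}}. \tag{D.5}$$
Hence $\|F(T_M)\|_{H^3}\le CM\varepsilon e^{-\gamma T_M}$. For large $M$ this lies below the threshold of Theorem 5.1. The solution is therefore global, and
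$$\|F\|_{H^2}+\|\bar F\|_{H^2}\le CM\varepsilon e^{-\gamma t}\le C\varepsilon e^{-\gamma t/2}\qquad(t\ge T_M). \tag{D.6}$$
Since $f_M-g_a=\Pi_a(m-g_a)$, Lemma 2.2 gives $\|f_M-g_*\|_\omega\le C\|F\|_{\mathcal H}$. This proves the first estimate in (5.2). With (D.3), it also proves the second for $t\ge M^{1/4}$.

*Step 4: $T_M\le t\le M^{1/4}$.* By (4.1), the moments of $f$ satisfy (2.4) up to the residual
$$h\mapsto-\big\langle(\partial_xf+\nu_{\bar a}^1(g_{\bar a}-f))\,\mathbf r_{\bar a}\big\rangle\,\mathbf u_0^{\bar a}[h].$$
By (D.4), Theorem 3.3 and Lemma 2.2, its norm is at most $CM^K\varepsilon e^{-c\sqrt M/(1+t)}$. On the present interval this is at most $C\varepsilon e^{-cM^{1/4}}$.

Subtract the equations (D.2) for $F$ and $\bar F$. Let $d(t)$ be the $L^2$ norm of $F-\bar F$ defined by $S(F)$. The energy estimate and (D.6) give
$$d'\le CM^Ke^{-\gamma t}d+C\varepsilon e^{-cM^{1/4}}.$$
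The coefficient of $d$ has a bounded integral over $[T_M,\infty)$. So (D.5) yields $d\le C\varepsilon e^{-cM^{1/4}}$.

Interpolation with (D.6) gives the same bound in $L^\infty(\mathbb T;\mathcal H)$, with a smaller $c$. Then (C.8), (D.4) and Theorem 3.3 give $\|f_M-f\|_\omega\le C\varepsilon e^{-cM^{1/4}}$. Since $t\le M^{1/4}$, this proves (5.2) on this interval.

*Step 5: the remaining orders.* Only finitely many $M$ are left. After a final reduction of $\varepsilon_0$, Theorem 5.1 applies to each of them from $t=0$. For these orders all the asserted bounds follow from that theorem and (D.3), after enlarging the constants. ∎

### D.4 Proof of Theorem 5.3

Let $\mathcal K'=\{f_0(x,\cdot)|_{\mathcal P_2}:x\in\mathbb T\}$, and take the constant $\delta=\min(\delta_0,\sigma_0/2)$. By (2.5), the collision term is holomorphic, bounded and Lipschitz on a small $N_\delta$-neighbourhood of the compact set $\{f_0(x,\cdot):x\in\mathbb T\}$. Choose this neighbourhood so that (H1) holds in it.

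The region $|\operatorname{Im}x|<4\sigma-2\delta t$, $|\operatorname{Im}\eta|<\delta$ contains its backward characteristics. On it, $f_0(x-vt,\eta)$ differs from $f_0(\operatorname{Re}x,\eta)$ by $O(\sigma+t)$ in the norm $N_\delta$. For small $\sigma$ and small $T\le\sigma/(6\delta)$, Picard iteration along characteristics therefore gives a holomorphic solution $f$ with values in the chosen neighbourhood.

On $|\operatorname{Im}x|<2\sigma$, Cauchy's estimate and the equation give (H2) with some finite $\varepsilon=\bar\varepsilon$. They also bound the derivatives of $\bar a$ by a constant $\beta$. Reduce $T$ until $T\beta\le c_2\delta^5$, so that (H3) holds. Theorem 4.1 now proves the assertion for all large $M$. The finitely many other orders are covered by local existence, after reducing $T$ and enlarging $C$. ∎
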